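# Perfect Order in Space Induced by Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the lattice model of Helbing and Platkowski, in which entities move to the nearby cell with the highest randomly perturbed payoff. Its noise-induced ordering has so far been supported by simulations and by linear analysis of continuum approximations. We prove it, in a sharp form, for the stochastic model itself. Let like entities interact with payoff $p>0$ and unlike ones with payoff $-q<0$, and spread a fixed, sufficiently large number of them over a ring of $I\to\infty$ cells. Each subpopulation then ends in a single cell, which is the global optimum, with probability tending to one if and only if the noise strength $D$ exceeds $p+\max(p,q)$. This threshold does not depend on the number of entities. The ordering time is of order $I^{k-1}$ with $k=\lceil D/p\rceil$, up to a factor $\log I$ for $k=3$. For dense systems we derive the exact mean-field dispersion relation, whose preferred wavelength grows with the noise.

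**Keywords:** Self-organization, noise-induced ordering, segregation, nucleation, interacting random walks.

## 1. Introduction

Settlements, bacterial colonies and segregated neighborhoods arise from the decisions of individuals who see only their surroundings. Such decisions tend to end in a local optimum, with many small groups that have no reason to move. One may ask whether errors in the decisions lead to a better outcome, and how large they must be.

Helbing and Platkowski [1] examined this question in a minimal model of success-driven motion. In their simulations, moderate noise gave stronger segregation than weak noise, while strong noise destroyed the pattern. They attributed the gain to a longer disordered phase, during which entities redistribute over larger distances.

Using a modified jump rule, the same authors later derived continuum equations and located an optimal noise strength by a linear argument [2]. They also observed a noise-dependent length scale and raised the possibility that noise leads to the global optimum. Helbing [3] extended the linear analysis to games with imitation. To our knowledge, no theorem on the final state of the stochastic model is available.

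In the following, we determine exactly when noise leads to the global optimum in sparse systems, and how long this takes. The proof makes the explanation proposed in [1] precise. Above the threshold, a stable group forms so rarely that it collects its whole subpopulation before a competitor appears.

This effect should be distinguished from stochastic stability in Schelling models [4], where vanishing noise selects a stationary state. Our noise is bounded and does not vanish, and frozen clusters are never dissolved by noise alone.

The closest rigorous work we know is that of Gaudio and Polyanskiy [5]. They treat one population with logit choice on a fixed graph, and prove fast mixing for weak attraction and slow mixing for strong attraction. Their process has no absorbing states, so the selection of a final pattern does not arise.

Finally, our mechanism is related to island nucleation on surfaces. It is known from scaling arguments that three-particle encounters are marginal in one dimension [6], and two-particle nucleation of otherwise independent walkers has been treated rigorously [7]. Here, however, the walkers interact before they nucleate, no invariant measure is known, and nuclei can be destroyed. The correction of the drift used below adapts an idea familiar from locally perturbed random walks [8,9].

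## 2. Discrete Model of Success-Driven Motion

Space is a ring of $I$ cells. Subpopulation $a$ has $N_a$ entities, of which $n_i^a$ are in cell $i$. Every entity is updated at the times of its own Poisson clock of rate one. This is the random sequential update of [1], with time measured in sweeps.

*1st step:* An entity of subpopulation $a$ in cell $i$ evaluates

$$S_a(j)=\sum_b P_{ab}\,n_j^b+\xi_j,\qquad j=i-1,\ i,\ i+1. \tag{1}$$

The occupation numbers include the entity itself. The $\xi_j$ are drawn afresh, independently and uniformly from $[0,D_a]$. (Separate draws for the three cells are explicit in [2]. A common draw would have no effect.)

*2nd step:* The entity goes to the cell with the largest value.

We call the sum in (1) the *payoff* of cell $j$. A cell is chosen with positive probability exactly if neither competitor has a payoff higher by $D_a$ or more.

## 3. Analytical Results

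### 3.1. Symmetric Interactions in Sparse Systems

Let $(P_{11},P_{12},P_{21},P_{22})=(p,-q,-q,p)$ with $p,q>0$, and $D_1=D_2=D>0$. Put

$$k=\lceil D/p\rceil,\qquad D_*=p+\max(p,q),\qquad T_I=\begin{cases}I^2\log I,&k=3,\\ I^{k-1},&k\ge4.\end{cases}$$

An isolated cluster of like entities is frozen exactly if it has at least $k$ members. We call a cell with at least $k$ like entities a *nucleus*, and a state without a nucleus a *gas*.

*Perfect order* means that the two subpopulations are frozen in two different cells. It maximizes the overall success $I^{-2}\sum_{i,a,b}n_i^aP_{ab}n_i^b$.

**Theorem.** *Let $N_1=N_2\ge 1+D/\min(p,q)$ be a fixed even number, and $N=N_1+N_2$. Start the entities at equal distances (up to rounding), with alternating subpopulations, and let $I\to\infty$.*

*(a) If $D>D_*$, perfect order is reached with probability tending to one. The time needed is of order $T_I$: its ratio to $T_I$ is bounded away from $0$ and $\infty$ in probability.*

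*(b) If $D\le p+q$, no two entities ever share a cell.*

*(c) If $p+q<D\le2p$, the system freezes into $N/2$ separate pairs with probability bounded away from zero.*

For the matrices $(2,-1,-1,2)$ and $(1,-2,-2,1)$ considered in [1], the thresholds are $D_*=4$ and $D_*=3$.

Below, $C$ and $c$ are positive constants that do not depend on $I$ or on the starting state, and $\asymp$ means equality up to such constants. An event is *negligible* if its probability is $O(e^{-I^c})$. A random state is *well spaced* if the smallest distance among its single entities and clusters, divided by $I$, is bounded away from zero in probability.

#### *Diffusive motion*

Assume $D>p+q$, so that $k\ge2$. The *reference process* is obtained by replacing $n_j^b$ with $\min(n_j^b,k-1)$ in (1). It agrees with the model until the first nucleus appears.

We also allow one *obstacle*, a cell in which the payoff of one subpopulation is lowered by a fixed amount. It represents a frozen cluster of the other subpopulation. If only the affected subpopulation is present and it cannot enter the obstacle, we speak of a *wall*. A wall turns the ring into a segment.

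The reference process has three properties:

- All payoffs are below $D$, so an entity can always step into an empty cell other than the obstacle.
- An isolated entity hops to each side at the same rate $\nu>0$.
- An isolated adjacent pair merges at a positive rate, because $D>p+q$.

Let $X_s=(x_\alpha(s))_\alpha$ be the vector of positions, on the ring or on the line $\mathbb Z$. We consider smooth functions $f$ with $\partial_\alpha f=0$ whenever $x_\alpha$ is at an obstacle that acts on $\alpha$. Let $\|f\|_j$ bound their derivatives of order $j$ in a neighborhood of the states visited.

**Lemma 1.** *Let $t\ge1$, with $t=O(I^2)$ on the ring. For every stopping time $\tau\le t$,*

$$\Big|E\Big[f(X_\tau)-f(X_0)-\nu\!\int_0^\tau\!\Delta f(X_s)\,ds\Big]\Big|\le C\big(t^{1/8}\|f\|_1+t^{1/2}\|f\|_2+t\|f\|_3\big). \tag{2}$$

*The same holds without the integral if $f$ solves $\partial_sf+\nu\Delta f=0$. Moreover,*

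$$\Pr\big(\text{some entity moves more than }\lambda\sqrt t\text{ within time }t\big)\le Ce^{-c\lambda}. \tag{3}$$

**Proof.** We work on the line first.

*1st step: Removing the pair drift.* A *contact* consists of two entities at distance at most one, or of an entity at distance at most one from an obstacle acting on it. A *multiple contact* occurs if some entity has two contacts. Let $\Theta_1$ and $\Theta_2$ be the times spent, up to $\tau$, in states with a contact and with a multiple contact.

For an isolated adjacent pair $\alpha,\beta$, let $b_{\alpha\beta}$ be the mean velocity of $\alpha$ towards $\beta$, and $\gamma_{\alpha\beta}>0$ the merging rate. Define the bounded function

$$u_\alpha(x)=\sum_{\beta\ne\alpha}\frac{b_{\alpha\beta}}{\gamma_{\alpha\beta}}\,\mathrm{sgn}(x_\beta-x_\alpha).$$

Let $L$ be the generator, and suppose there is no multiple contact. Then $L\,\mathrm{sgn}(x_\beta-x_\alpha)=-\gamma_{\alpha\beta}(x_\beta-x_\alpha)$ at distance one. It vanishes at distance zero by reflection symmetry, and at larger distances because no jump changes the sign.

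Hence $L(x_\alpha+u_\alpha)=0$, unless $\alpha$ is in contact with the obstacle. In that case $\partial_\alpha f=O(\|f\|_2)$. In a state without contacts, jumps are symmetric and leave $u$ unchanged. Taylor expansion therefore gives

$$|L(f+u\cdot\nabla f)-\nu\Delta f|\le C\big(\|f\|_1\mathbf 1_{\rm multiple}+\|f\|_2\mathbf 1_{\rm contact}+\|f\|_3\big).$$

By Dynkin's formula, the left side of (2) is at most

$$C\big(\|f\|_1(1+E\Theta_2)+\|f\|_2E\Theta_1+\|f\|_3t\big). \tag{4}$$

In the time-dependent case, the extra term $u\cdot\nabla\partial_sf$ is $O(\|f\|_3)$. Thus (2) follows from

$$E\Theta_1\le Ct^{1/2},\qquad E\Theta_2\le Ct^{1/8}. \tag{5}$$

*2nd step: Displacements.* For any system satisfying (2), take $f=\sum_\alpha\varphi_\alpha(x_\alpha)$. Here $\varphi_\alpha\ge0$ vanishes at the starting point, equals one beyond distance $A\sqrt t$, varies on that scale, and is flat at the obstacle. For large $A$, (2) shows that a displacement $A\sqrt t$ within time $t$ has probability at most $1/2$. Iteration by the strong Markov property gives (3).

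*3rd step: Proof of (5).* Consider $m$ entities. Without an obstacle, let $d=m-1$ and let $r$ be the Euclidean distance of $x$ from the diagonal. With an obstacle at $0$, let $d=m$ and $r=|x|$. We use induction on $d$.

The case $d=0$ is trivial. For $d=1$ there are no multiple contacts. The relevant distance can leave the contact set and is a symmetric random walk outside it. Each contact is thus followed, with probability at least $ct^{-1/2}$, by an absence longer than $t$. This gives (5).

Let $d\ge2$. If $r\ge R$, a gap of length $cR$ splits the system into two systems with smaller $d$. They evolve independently until the gap closes. By (3) for these parts, this takes at least $cR^2$ with probability at least $1/2$. Restarting whenever a gap closes, we obtain

$$E\Theta_1\le C_AR,\qquad E\Theta_2\le C_AR^{1/4} \tag{6}$$

for the motion up to time $AR^2$, stopped when $r$ falls below $R$.

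Fix $K>2$ and let $R$ be large. Apply (4) and (6) to $r^2$. They show that the annulus $R<r<KR$ is left within time $C_KR^2$ with probability at least $1/2$. Hence (6) holds for a whole passage through the annulus, with constants $C_K$.

Next apply (4) to $\log r$, which is subharmonic for $d\ge2$. The error over a passage is $O(R^{-3/4})$. A passage starting at $r\ge2R$ therefore ends at the outer boundary with probability at least $1/(2\log_2K)$.

Let $F(R)$ be the largest expected time spent in multiple contact before $r$ reaches $R$. It is finite, since an outermost entity can always step outwards. Alternating between runs up to $2R$ and passages through the annulus gives

$$F(KR)\le2\log_2K\,\big[F(2R)+C_KR^{1/4}\big].$$

Choose $K$ with $2\log_2K<(K/2)^{1/4}$. Iteration yields $F(R)=O(R^{1/4})$. The same recursion, with $R$ in place of $R^{1/4}$, bounds the contact time by $O(R)$.

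Now put $R=\sqrt t$. Alternate between runs up to $2R$ and sojourns that end when $r$ falls below $R$. Each sojourn lasts at least $cR^2$ with probability at least $1/2$, so the mean number of cycles before time $t$ is bounded. Together with (6), this proves (5).

Finally, a ring always contains a gap of length $cI$. Until that gap closes, the system is one on the line. The mean number of such periods in a time $O(I^2)$ is bounded by (3), and the estimates add up. ∎

We will use two consequences of Lemma 1.

**(A)** Rescale space by $I$ and time by $I^2$. Then the positions converge to independent Brownian motions, reflected at the wall if there is one, uniformly in the starting state. For entities affected by a penetrable obstacle, this holds for their distances from it. Indeed, (3) gives tightness, and (2) identifies the martingale problem, using even test functions in the last case. Recall that Brownian motion does not hit a subspace of codimension two or more at positive times [10].

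**(B)** With no obstacle or with a wall, apply (2) to a solution of the backward heat equation. For an indicator function $f$ smoothed on scale $R$, the value $Ef(X_t)$ differs from its Brownian value by

- $O(R^{-3/4})$ if $t=O(R^2)$,
- $O(I^{-1/2})$ if $t=O(I^2)$ and $R\ge I^{5/6}$.

#### *Rare encounters*

From now on let $D>D_*$, so that $k\ge3$. For a set $S$ of $k$ like entities, let $r=r_S$ be the distance of $(x_\alpha)_{\alpha\in S}$ from the diagonal.

By (B), if $R$ exceeds a large constant $R_0$, then $r$ exceeds $R$ within time $CR^2$ with probability at least $1/2$. The time needed thus has an exponential tail on the scale $R^2$.

**Lemma 2.** *Consider the reference process on the line without an obstacle, with any positions of the other entities. Let $R_0\le r\le R/2$ initially. The probability that $r$ reaches $R_0$ before $R$ is*

$$\asymp r^{3-k}\quad(k\ge4),\qquad\qquad\asymp\frac{\log(R/r)}{\log R}\quad(k=3).$$

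*If $r\ge2R_0$, it reaches $R$ first with probability at least $c/\log R$. For $k\ge4$, the upper bound also holds on a half-line bounded by a wall.*

**Proof.** Observe $r$ whenever it reaches a new one of the levels $2^nR_0$. Apply (2), on successive time intervals of length $r^2$, to the harmonic function $r^{3-k}$, or $\log r$ for $k=3$. The conditional probability of a downward step then equals its Brownian value up to $O(r^{-3/4})$.

The sequence of levels can therefore be bounded between two birth-and-death chains with these perturbed probabilities. The perturbations are summable over the levels. Consequently, the increments of the scale functions of both chains are within constant factors of the Brownian ones. The gambler's ruin formula gives the claims without a wall.

With a wall at $0$ and all $x_\alpha>0$, use

$$G(x)=\sum_{\sigma\in\{\pm1\}^S}r(\sigma x)^{3-k},$$

where $\sigma x$ has coordinates $\sigma_\alpha x_\alpha$. This function is harmonic and even in every coordinate. Since $r(\sigma x)\ge r(x)$, we have $G\asymp r^{3-k}$, and its derivatives of order $j$ are $O(r^{3-k-j})$. Observe $G$ whenever it has doubled or halved. By (2), it doubles with probability $1/3+O(r^{-3/4})$, and the same comparison applies. ∎

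#### *Nucleation*

Let $w_S$ be the smallest distance between two entities not both in $S$, or between an entity and the wall.

**Lemma 3.** *Start the reference process from a well-spaced gas, on the ring without an obstacle or with a wall. Let $\tau$ be the time at which the first nucleus $S$ appears. Then $\tau$ is of order $T_I$, and for every $\theta>0$,*

$$\Pr(w_S<\theta I\text{ at time }\tau)\le C\theta+o(1).$$

**Proof.** Put $\delta=1/(4k)$ and $R=I^{1-\delta}$. Let $h=R^{3-k}$ for $k\ge4$, and $h=1/\log I$ for $k=3$. Then

$$H:=(R/I)^{k-3}h\asymp I^2/T_I.$$

*1st step: Attempts.* For each $S$, an *attempt* starts when $r_S$ drops to $R$ and ends when it next reaches $2R$. It *succeeds* if $S$ gathers in one cell. Its mean duration is at most $CR^2$. By (3), with probability at least $1/2$ it lasts at least $cR^2$, with no entity moving more than $R/k$ in that time.

Apart from a negligible event, no entity moves more than $RI^{\delta/3}$ during an attempt. We may thus cut the ring at a gap and use Lemma 2. If $S$ starts farther than $RI^{\delta/2}$ from the wall, it is shielded from the wall by gaps that do not close. Hence an attempt succeeds with probability at most $Ch$, except possibly when $k=3$ and $S$ starts within $RI^{\delta/2}$ of the wall.

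Call an attempt *favorable* if it starts with $w_S\ge\theta_0I$, where $\theta_0=1/(10N)$. Then $S$ remains isolated and reaches $r_S\le R_0$ with probability at least $ch$. From there, a bounded number of allowed steps gathers it in one cell. A favorable attempt therefore succeeds with probability at least $ch$.

*2nd step: Counting attempts.* The estimates in this step hold from any starting state. At times between $I^2$ and $3I^2$, the Brownian density is within constant factors of the uniform density. Since $(R/I)^k=I^{-1/4}$, the error in (B) is of smaller order than the following bounds. For $w\ge R$,

$$\Pr(r_S\le2R,\ w_S\le2w)\le C(R/I)^{k-1}\,w/I,$$

$$\Pr(r_S\le R/2,\ w_S\ge2\theta_0I)\ge c(R/I)^{k-1}.$$

Integrate over time and use the bounds on the duration of attempts. Among the attempts starting in $[I^2,2I^2]$:

- the mean number starting with $w_S\le w$ is at most $C(R/I)^{k-3}w/I$;
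- the mean number of favorable ones is at least $c(R/I)^{k-3}$.

For all $t\le3I^2$, (B) also gives

$$\Pr(r_S\le2R)\le C\min\{1,(R^2/t)^{(k-1)/2}\}+CI^{-1/2}.$$

Integrating and dividing by $R^2$ shows that the mean number of all attempts up to time $2I^2$ is at most $C\log I$ for $k=3$, and at most $C$ for $k\ge4$. In both cases it is at most $C/h$.

*3rd step: Nucleation is not too slow.* Fix $S$ and let $\pi=\Pr(\tau\le3I^2)$. By the strong Markov property, the mean number of attempts starting between $\tau$ and $2I^2$ is at most $C\pi/h$. At most one attempt of $S$ can start before $\tau$ and succeed. Up to a negligible term, therefore,

$$\pi\ge ch\big[c(R/I)^{k-3}-C\pi/h\big].$$

Thus $\pi\ge cH$ from every starting state. It follows that $E\tau\le CI^2/H\asymp T_I$.

*4th step: Nucleation is neither fast nor crowded.* By (A), the probability of any attempt before time $I^2$ tends to zero. For $j\ge1$, consider the attempts starting in $[jI^2,(j+1)I^2]$, and condition on the state at time $(j-1)I^2$.

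A nucleation with $w_S<\theta I$ requires, up to a negligible event, an attempt starting with $w_S\le2\theta I$. The exceptional attempts near the wall for $k=3$ have mean number $O(I^{-\delta/2})=o(H)$. By the first two steps, the probability that the first nucleation has $w_S<\theta I$ and occurs in one of these attempts is at most

$$\Pr\big(\tau>(j-1)I^2\big)\,(C\theta+o(1))H.$$

The first factors sum to at most $1+E\tau/I^2\le C/H$, which proves the bound on $w_S$. Without the restriction on $w_S$, each time window contributes at most $CH$. Hence $\Pr(\tau\le\varepsilon T_I)\le C\varepsilon+o(1)$. ∎

#### *Noise-induced ordering*

We now prove part (a). The remaining difficulty is that a visitor can destroy a nucleus of exactly $k$ entities.

*1st step: A cluster of $k+1$ collects its subpopulation.* Consider a cluster of $m\ge k+1$ like entities in a well-spaced state.

A like visitor in an adjacent cell cannot extract a member, and it joins at its next update, because $p(m-1)\ge D$. An unlike visitor is *harmless*, meaning that it cannot enter or that the members stay frozen when it does. Indeed, it cannot enter if $q>p$, while $pm-q\ge D$ if $q\le p$.

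Until the next like visitor arrives or a multiple contact occurs, the outside entities thus follow the reference process, with the cluster as an obstacle for the unlike ones. By (A), a like visitor arrives within a time of order $I^2$.

The Brownian limit avoids every set defined by two simultaneous coincidences, whether of two entities or of an entity with the cluster or a wall. With probability tending to one, there is therefore no multiple contact before the arrival, and the state is again well spaced after the visitor has joined. Repeating this finitely often, the cluster collects its whole subpopulation.

*2nd step: The fate of a nucleus.* Consider a nucleus of $k$ entities in a well-spaced state. By the same argument, within a time of order $I^2$ a first visitor arrives that is either like, or unlike and not harmless. All other entities are then still well spaced.

Follow the nucleus and this visitor as an isolated group of $k+1$ entities. Its evolution alternates between phases with a nucleus and gas phases. Each gas phase starts with the group in at most three adjacent cells and follows the reference process.

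Fix a small $\varepsilon>0$. Stop when $k+1$ like entities share a cell, or when a gas phase has lasted $t_*=I^{2-2\varepsilon}$. Each cycle of two phases leads to stopping with probability at least $c/\log I$:

- A like visitor joins with probability at least $c$ whenever it arrives.
- With an unlike visitor, only the original set $S$ can nucleate. With probability at least $c$, outward steps bring it to $r_S\ge2R_0$. By Lemma 2, it then reaches $I^{1-\varepsilon/2}$ before $R_0$ with probability at least $c/\log I$. By (3), this takes longer than $t_*$, apart from a negligible event.

The mean number of phases is thus $O(\log I)$.

In a gas phase, no entity moves more than $I^{1-3\varepsilon/4}$, apart from a negligible event. In the next nucleus phase, the outsider walks freely until it returns, and each return ends the phase with probability at least $c$. The hitting-time estimate for a simple random walk shows that this phase exceeds $I^{2-\varepsilon}$ with probability $O(I^{-\varepsilon/4})$.

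With probability tending to one, the entire episode therefore takes time $o(I^2)$ and moves all entities by $o(I)$. This justifies treating the group as isolated.

Suppose the episode ends in a gas. By (B), the probability that any gas phase reaches age $t_*$ with two entities closer than $I^{1-2\varepsilon}$ is $O(I^{-\varepsilon}\log I)$. We may thus assume that all distances in the group are at least $I^{1-2\varepsilon}$.

Apply Lemma 2 with outer radius $I^{1+\varepsilon}$, which by (3) is not reached within time $I^2$. The group does not nucleate during a further time $\eta I^2$, $\eta\le1$, except with probability $C\varepsilon+o(1)$. For small $\eta$, the other entities also stay away from the group and from each other, with probability close to one. By (A), the whole state is then a well-spaced gas.

Up to an event of arbitrarily small probability, a nucleus therefore gives either a cluster of $k+1$ or a gas, in a well-spaced state.

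*3rd step: Only boundedly many nuclei are needed.* A *round* consists of a nucleation, as in Lemma 3, followed by the 2nd step. By Lemma 3, there is a fixed $\theta_1$ such that $w_S\ge\theta_1I$ at nucleation with probability at least $1/2$, for large $I$.

From such a state, (A) shows that the first visitor is a like one with probability at least $c$. It then joins immediately with probability at least $c$. These constants are the same in every round.

The number of rounds until a cluster of $k+1$ forms thus has a geometric tail. Since the error in each round is arbitrarily small, such a cluster forms with probability tending to one, after a time of order $T_I$. By the 1st step, it collects its subpopulation, say $a$.

*4th step: The second subpopulation.* Since $pN_a\ge D$ and $p+qN_a\ge D$, the completed cluster is frozen forever and is a wall for the other subpopulation. The latter is a well-spaced gas on a segment.

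Lemma 3 covers this setting, and the first three steps apply again. Now all visitors are like ones, and the wall is the only obstacle. The second subpopulation gathers in one cell after a further time of order $T_I$. This proves (a). ∎

#### *Weak and strong noise*

For (b), an entity alone in its cell has payoff $p$. It cannot enter a cell holding one unlike entity, because $-q+D\le p$. The alternating order is therefore preserved, and no two entities ever share a cell.

For (c), we have $k=2$, and (A) applies until two like entities share a cell. Divide the entities into consecutive groups of four, each ordered $1,2,1,2$. With positive Brownian probability, each group stays in its own arc and its two middle entities exchange places, without any meeting of like entities.

The like pairs then lie in disjoint arcs. With probability bounded below, every pair meets and merges before leaving its arc. All pairs are then frozen, since $2p\ge D$. This completes the proof of the theorem. ∎

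The theorem also explains why order appears to vanish at strong noise. Observe the system at time $I^\gamma$, with $\gamma>2$ not an integer. With probability tending to one, the order is perfect if

$$D_*<D\le p\lceil\gamma\rceil.$$

If $D$ exceeds both $D_*$ and $p\lceil\gamma\rceil$, no nucleus has yet appeared, by Lemma 3. By (A), all entities are then in different cells at that time, with probability tending to one. The lower end of the ordered window is thus fixed by the payoffs, while its upper end moves with the observation time.

### 3.2. General Interactions in Dense Systems

We now allow any payoff matrix. Keep $I$ fixed, and let the densities $\rho_a=N_a/I$ and the noise strengths $D_a$ grow in proportion. The choice probabilities $W^a_{i\to j}$ are Lipschitz functions of the scaled occupation numbers. By Kurtz's law of large numbers [11], these numbers follow, on bounded time intervals, the equation

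$$\dot n_j^a=\sum_{|i-j|\le1}n_i^aW^a_{i\to j}-n_j^a .$$

Put $v_j^a=\sum_bP_{ab}n_j^b/D_a$, and let $\mathcal A$ denote averaging over three adjacent cells. At equal payoffs, the derivative of a choice probability with respect to a competitor's $v$ is $-\int_0^1\xi\,d\xi=-1/2$. To first order,

$$W^a_{i\to j}=\tfrac13+\tfrac32\big[v_j^a-(\mathcal Av^a)_i\big].$$

Small perturbations of the uniform state therefore obey

$$\delta\dot n^a=(\mathcal A-1)\,\delta n^a+\tfrac92\rho_a(1-\mathcal A^2)\,\delta v^a .$$

A mode with wave number $\kappa$ has $\mathcal A$-eigenvalue $z=(1+2\cos\kappa)/3$. Its growth rates are

$$(1-z)\big[\tfrac92(1+z)\mu-1\big], \tag{7}$$

where $\mu$ runs over the eigenvalues of the matrix $(\rho_aP_{ab}/D_a)$.

Let $g=9\max\mathrm{Re}\,\mu$. On a long ring, the uniform state is linearly unstable exactly if $g>1$, and the real part of (7) is then largest at $z=1/g$. For the payoffs of Section 3.1 with equal densities $\rho$, this gives

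$$D_c=9\rho(p+q),\qquad \cos\kappa_*=\tfrac12\Big(\frac{3D}{D_c}-1\Big). \tag{8}$$

The preferred wavelength $2\pi/\kappa_*$ increases from three cells at weak noise to infinity as $D\uparrow D_c$. The lattice rule thus has a characteristic length at the onset of ordering. In the continuum approximation discussed in [1], the shortest waves grow fastest instead.

For the asymmetric matrix $(-1,2,-2,1)$ with equal densities and equal noise, the eigenvalues are imaginary, so $g=0$. As $D_1\to\infty$, however, $g\to9\rho/D_2$. Noise in subpopulation 1 then destabilizes the uniform state if $D_2<9\rho$. This is the lattice counterpart of the continuum conditions in [2,3].

We make no numerical comparison with the figures of [1]. For their parameters, (8) gives $D_c=135$, far above the noise strengths shown there. This suggests that the payoffs in those simulations were rescaled. All our formulas refer to rule (1) as written.

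## 4. Conclusions

We have proved noise-induced ordering for the stochastic model of success-driven motion with segregating payoffs. In sparse systems, noise above $p+\max(p,q)$ leads to the global optimum, however large the fixed number of entities is. At or below this value, the optimum is missed with probability bounded away from zero.

The two conditions behind the threshold have separate roles. For $D>p+q$, unlike entities can pass each other. For $D>2p$, a nucleus needs at least three entities and so forms more slowly than the system mixes. Stronger noise only delays the outcome, provided the subpopulations remain large enough to hold together.

The theorem concerns a fixed number of entities on a long ring. It does not determine the final cluster size at fixed positive density. Our results for dense systems, including asymmetric interactions, are limited to linear stability of the mean-field limit. A nonlinear theory of these two cases remains open.

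## References

[1] D. Helbing and T. Platkowski, Self-organization in space and induced by fluctuations, arXiv:cond-mat/0003104 (2000).

[2] D. Helbing and T. Płatkowski, Drift- or fluctuation-induced ordering and self-organization in driven many-particle systems, *Europhys. Lett.* **60**, 227–233 (2002).

[3] D. Helbing, Pattern formation, social forces, and diffusion instability in games with success-driven motion, arXiv:0903.0928 (2009).

[4] J. Zhang, Residential segregation in an all-integrationist world, *J. Econ. Behav. Organ.* **54**, 533–550 (2004).

[5] J. Gaudio and Y. Polyanskiy, Attracting random walks, arXiv:1903.00427 (2019).

[6] H. Kallabis, P. L. Krapivsky and D. E. Wolf, Island distance in one-dimensional epitaxial growth, arXiv:cond-mat/9806140 (1998).

[7] N. Georgiou and A. R. Wade, Deposition, diffusion, and nucleation on an interval, arXiv:2010.00671 (2020).

[8] J. M. Harrison and L. A. Shepp, On skew Brownian motion, *Ann. Probab.* **9**, 309–313 (1981).

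[9] D. Szász and A. Telcs, Random walk in an inhomogeneous medium with local impurities, *J. Stat. Phys.* **26**, 527–537 (1981).

[10] P. Mörters and Y. Peres, *Brownian Motion* (Cambridge University Press, 2010).

[11] T. G. Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, *J. Appl. Probab.* **7**, 49–58 (1970).
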